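# “Is Half the Best We Can Do?” Unknown Arrival Order in Matroids and Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order-competitive ratio compares an online algorithm that does not know the arrival order with the best online algorithm that does. For matroids and for combinatorial auctions with XOS buyers, the best known bound on this ratio has been the $1/2$ inherited from tight prophet inequalities. We show that $1/2$ is not the answer in either setting. Every matroid admits an order-competitive ratio of $1/2+\delta$ for an absolute constant $\delta>0$, and every XOS auction admits a ratio of $1/2+10^{-6}$. Thus, in the worst case, knowing the order is worth strictly less than knowing the values. Our algorithms are randomized, and we do not bound their running time.

## 1 Introduction

In a Bayesian online problem, independent inputs with known distributions are revealed one at a time, and decisions are irrevocable. The traditional benchmark is a prophet who sees all realizations. Half of the prophet's value is achievable, and no more, for a single item, for matroids [KW12], and for auctions with XOS buyers [FGL15]. None of these guarantees requires knowing the arrival order.

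**Order-competitive ratio.** Ezra, Feldman, Gravin and Tang [EFGT23] replaced the prophet by the best online algorithm that knows the order. For a single item, they showed that the optimal ratio of deterministic order-unaware algorithms is $1/\phi\approx0.618$. They asked what happens for general matroids and in other Bayesian settings.

**Combinatorial settings.** The first question in any such setting is whether the new benchmark allows a better ratio than the old one. Sun, Tang and Wang [STW25] answered it positively for bipartite matching with Bernoulli arrivals, and named matroids as a further target. To our knowledge, the question has remained open for matroids and for combinatorial auctions. The following example shows one obstacle.

**Example 1.1.** Take the graphic matroid with an edge $f=ab$ and, for $i=1,\dots,n$, edges $e_i=aw_i$ and $\ell_i=w_ib$. The edges $f$ and $e_i$ have value $1$. Each $\ell_i$ has value $1/\varepsilon$ with probability $\varepsilon\ll1/n$, and $0$ otherwise. The order is $f,e_1,\dots,e_n,\ell_1,\dots,\ell_n$. Rejecting $f$ and accepting every $e_i$ yields about $2n$. Accepting $f$ makes each $e_i$ parallel to $\ell_i$ and yields at most $n+1$. So one decision of negligible value can halve the reward.

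### 1.1 Our Results

We break the $1/2$ barrier in both settings (Theorems 3.1 and 4.1).

| Setting | Tight ratio against the prophet | Previous order-competitive ratio | This paper |
|---|---|---|---|
| Matroids | $1/2$ | $1/2$ | $1/2+\delta$ |
| XOS auctions | $1/2$ | $1/2$ | $1/2+10^{-6}$ |
| Bipartite matching | $1/2$ | $1/2+\Omega(1)$, Bernoulli arrivals only | $1/2+10^{-6}$, general distributions |

The last row is the unit-demand case of the second. The improvements are small, and we do not compute $\delta$. Like the order-competitive ratio itself, the results are information-theoretic. The algorithm of [STW25], in contrast, runs in polynomial time.

**Our Techniques.** By the minimax theorem, we may draw the order from a known distribution. The order-aware optimum then becomes a random process that we can sample from.

For matroids, we determine what an instance with ratio close to $1/2$ would look like. Its value comes from rare high elements and from low elements. A noise-stability argument shows that, after contracting a set of negligible weight, many low elements are parallel to high ones. If the optimum takes such a low element after its high partners have passed, a waiting rule beats $1/2$. Otherwise it takes both, as in Example 1.1, and we gain by pricing these pairs.

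For auctions, we run the optimum on a sampled “ghost” scenario and measure the surplus it offers each item. If this quantity fluctuates across scenarios, a static algorithm beats $1/2$. If it is concentrated, an algorithm can tell online when half of an item's surplus has passed, and then sell the item cheaply.

### 1.2 Related Work

**Unknown order.** For a single item, randomized algorithms achieve $0.732$ and cannot exceed $0.829$ [CST24]. The upper bound applies to both of our settings. Ezra and Garbuz [EG23] proved mostly negative results for combinatorial constraints, including an upper bound of $O(\log\log n/\log n)$ for downward-closed ones.

**Known order.** Efficient approximation of the online optimum has been studied for matching [PPSW21, BDPSW25]. For submodular buyers, [STW26] obtains $1/2+10^{-16}$. It also shows that its LP relaxation has integrality gap $1/2$ for XOS buyers. We use no such relaxation.

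**Tools.** Splitting tight instances into rare high values and ordinary low values follows the free-deterministic decomposition of [STW25]. Our matroid thresholds start from the decomposition of [ABHM26] (see also [KP26]), and our prices adapt those of [KW12]. The minimax view of the order-competitive ratio appears in [CST24]. Acting on a posterior sample is Thompson sampling; see [AAIKS26] for a discussion of posterior-based methods in competitive analysis.

## 2 Model and Preliminaries

There are $n$ arrivals with independent types, drawn from known distributions of finite support. The arrival order $\pi$ is fixed in advance. At each arrival, the algorithm sees the identity and the type and decides irrevocably.

* In the **matroid** setting, types are nonnegative values of elements. The algorithm selects an independent set and earns its total value.
* In the **XOS** setting, types are valuations of buyers, each a maximum of nonnegative additive functions on a set of items. The algorithm gives each buyer a bundle of unsold items and earns the welfare.

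Let $\mathsf{OPT}(\pi)$ be the expected reward of the best online algorithm that knows $\pi$. We fix a deterministic such algorithm for each $\pi$.

**Definition 2.1.** The order-competitive ratio of an order-unaware algorithm is $\Gamma(\mathsf{ALG})=\min_\pi \mathsf{ALG}(\pi)/\mathsf{OPT}(\pi)$.

**Lemma 2.2.** Suppose that for every distribution $\mathcal D$ over orders, some order-unaware algorithm has $\mathbf E_{\mathcal D}\,\mathsf{ALG}(\pi)\ge c\,\mathbf E_{\mathcal D}\,\mathsf{OPT}(\pi)$. Then some randomized order-unaware algorithm has $\Gamma\ge c$.

*Proof.* Apply the minimax theorem to the finite game with payoff $\mathsf{ALG}(\pi)-c\,\mathsf{OPT}(\pi)$. ∎

From now on $\pi\sim\mathcal D$, algorithms may depend on $\mathcal D$, and $\mathsf{ALG}$ and $\mathsf{OPT}$ include the expectation over $\pi$. For a vector $x$, we write $x(X)=\sum_{e\in X}x_e$.

## 3 Matroids

**Theorem 3.1.** There is an absolute constant $\delta>0$ such that every matroid instance has an order-unaware algorithm with $\Gamma\ge1/2+\delta$.

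Let $M$ be a loopless matroid on $E$ with rank function $r$, and write $r(X\mid A)=r(X\cup A)-r(A)$.

We may assume that each element $e$ is *active* with probability $p_e>0$, with value $v_e>0$, and is worthless otherwise. To see this, replace an element of random value $v$ by parallel copies, one for each positive value $a$, independently active with probability $\Pr[v=a\mid v\le a]$. The largest active copy is distributed as $v$. Presenting the copies consecutively, in decreasing order, does not decrease $\mathsf{OPT}$. An order-unaware algorithm for the copies can be simulated on the original instance.

Suppose the theorem is false. By Lemma 2.2, there is a sequence of instances and distributions $\mathcal D$ on which every order-unaware algorithm has $\mathsf{ALG}\le(1/2+o(1))\mathsf{OPT}$. All $o(1)$ terms refer to this sequence. An estimate proved for every fixed value of a parameter also holds when the parameter tends to its limit slowly enough. Let $O$ be the set of active elements selected by the optimum.

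### 3.1 Thresholds

Consider a partition of $E$ into *blocks* $E_1,\dots,E_k$ with thresholds $\tau_1>\dots>\tau_k>0$. Put $F_j=E_1\cup\dots\cup E_j$, and $\tau_e=\tau_j$ for $e\in E_j$. Define

$$N=\bigoplus_j (M/F_{j-1})|E_j,\qquad \kappa(X)=\sum_j\tau_j\,r(X\cap E_j\mid F_{j-1}),\qquad s_e=p_e(v_e-\tau_e)^+ .$$

We call $s_e$ the *surplus* of $e$. The function $\kappa$ is submodular, and sets independent in $N$ are independent in $M$. Unless subscripted, $\operatorname{span}$ refers to $N$. The *greedy algorithm* on a set accepts each of its active elements that preserves independence in $N$.

**Lemma 3.2.** There are blocks and thresholds such that, after scaling values so that $\kappa(E)=1$:

1. $s(X)\le\kappa(X)$ for all $X$;
2. $\tau(O)\le1$ and $\mathbf E\,\kappa(O)=1-o(1)$;
3. $\mathsf{OPT}=2-o(1)$, and every order-unaware algorithm has $\mathsf{ALG}\le1+o(1)$.

*Proof.* For nonempty $X$, consider the root $z$ of $\sum_{e\in X}p_e(v_e-z)^+=z\,r(X)$. Let $\tau_1$ be the largest such root and $E_1$ a maximal set attaining it. At $z=\tau_1$, the left side is strictly smaller than the right for every proper superset of $E_1$. Subtracting the equation for $E_1$ shows that $M/E_1$ is loopless and has only smaller roots. Recursing gives item 1, with $s(E)=\kappa(E)=:\Phi$.

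Let $F(z)=\{e:\tau_e>z\}$. Then

$$\tau(O)=\int_0^\infty|O\cap F(z)|\,dz\le\int_0^\infty r(F(z))\,dz=\Phi .$$

So $\mathsf{OPT}\le\mathbf E\,\tau(O)+s(E)\le2\Phi$. The greedy algorithm on $\{e:v_e\ge\tau_e\}$, with output $A$, earns at least $\mathbf E[\tau(A)+s(E)-s(\operatorname{span}A)]\ge\Phi$. Hence $\mathsf{OPT}\ge(2-\varepsilon)\Phi$ for some positive $\varepsilon=o(1)$, and every order-unaware algorithm earns at most $(1+o(1))\Phi$.

To obtain item 2, we merge nearby thresholds. The function $g(z)=\mathbf E[r(F(z))-|O\cap F(z)|]$ is nonnegative and has integral at most $\varepsilon\Phi$. Let $z_i=(1+\sqrt\varepsilon)^{i+u}$ for $i\in\mathbb Z$. By averaging over $u\in[0,1]$, we can choose $u$ with $\sum_i z_{i+1}g(z_i)=O(\sqrt\varepsilon)\Phi$. Round the thresholds up to this grid and merge blocks with equal thresholds.

The rank of a set in a merged block is at least the sum of its ranks in the parts, so item 1 persists. The value $\kappa(E)$ grows by a factor of at most $1+\sqrt\varepsilon$, and it still bounds $\tau(O)$. In the block $F(z_i)\setminus F(z_{i+1})$, the rank of $O$ is at least $|O\cap F(z_i)|-r(F(z_{i+1}))$. In expectation, this is the rank of the block minus $g(z_i)$. Item 2 follows. ∎

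Write $v_e=\tau_e+(v_e-\tau_e)^+-(\tau_e-v_e)^+$. Summed over $O$, each of the first two terms has expectation at most $1$. Since $\mathsf{OPT}=2-o(1)$,

$$s(E)=1-o(1),\qquad \mathbf E\!\!\sum_{e\text{ active},\,e\notin O}\!\!(v_e-\tau_e)^+=o(1),\qquad \mathbf E\sum_{e\in O}(\tau_e-v_e)^+=o(1).\tag{1}$$

### 3.2 High and Low Elements

**Lemma 3.3.** For every fixed $C>1$, the elements with $v_e<C\tau_e$ have total surplus $o(1)$.

*Proof.* Let $U=\{e:v_e\ge(1+\gamma)\tau_e\}$, where $\gamma\to0$ slowly. The optimum collects surplus at most $\gamma$ outside $U$, so $s(U)=1-o(1)$ by (1). Let $K=\{e\in U:v_e<C\tau_e\}$, and let $X$ be the set of active elements of $U$. By (1), $\mathbf E\,\tau(X\setminus O)=o(1)$. Together with Lemma 3.2(2), this gives $\mathbf E[\tau(X)-\kappa(X)]=o(1)$.

The greedy algorithm on $U$ earns $\kappa(X)$ plus the surplus it collects. The active elements it rejects have total threshold $\tau(X)-\kappa(X)$, so it collects $s(K)-o(1)$ from $K$. From each $e\in U\setminus K$ it collects at least $s_e\Pr[e\notin\operatorname{span}X]$. With $\lambda=\kappa-s\ge0$, we get

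$$\mathsf{ALG}\ge1+\mathbf E\,\lambda(\operatorname{span}X)+\mathbf E\,s(K\cap\operatorname{span}X)-o(1).$$

Both expectations are therefore $o(1)$.

Fix an integer $m$, take independent copies $X_1,\dots,X_m$ of $X$, and put $W=\bigcup_i\operatorname{span}X_i$. Since $\lambda$ is nonnegative and submodular, it is subadditive. Thus $s(\operatorname{span}W\setminus W)\le\lambda(W)$ has expectation $o(1)$, and so $\mathbf E\,s(K\cap\operatorname{span}W)=o(1)$.

On the other hand, revealing the copies one element at a time gives

$$m\sum_{e\in U}p_e\tau_e\Pr[e\notin\operatorname{span}W]\le\mathbf E\,\kappa(W)\le1 .$$

Hence $s(K)\le C/m+o(1)$ for every $m$. ∎

Now let $C\to\infty$ and $\gamma\to0$ slowly. An element is *high* if $v_e\ge C\tau_e$, and *low* if $(1-\gamma)\tau_e\le v_e<C\tau_e$. Let $R$ be the set of active high elements. Then $\mathbf E\,\tau(R)\le1/(C-1)$, and $p_\ell v_\ell=(1+o(1))s_\ell$ for high $\ell$. By (1), the elements of $O$ that are not low have expected total threshold $o(1)$.

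From now on, **we set $s_e=0$ for all elements that are not high**. We still have $s\le\kappa$ and $s(E)=1-o(1)$.

Suppose an algorithm keeps its set $A$ independent in $N/Z$ for a fixed set $Z$. Suppose it accepts every active high element that fits, and otherwise only active low elements. Then

$$\mathsf{ALG}\ge\mathbf E\,\tau(A)+\sum_\ell s_\ell\Pr[\ell\notin\operatorname{span}(Z\cup A)\text{ when }\ell\text{ arrives}]-o(1).\tag{2}$$

### 3.3 Parallel Classes

Scan the low elements of $O$ in order of arrival, and keep those that preserve independence in $N$. Call the result $B_0$, and let $x_e=\Pr[e\in B_0]\le p_e$. Then

$$\sum_{e\in X}x_e\tau_e\le\kappa(X)\ \text{ for all }X,\qquad \sum_ex_e\tau_e=1-o(1).\tag{3}$$

A *class* of $N/Z$ is a maximal set of pairwise parallel non-loops. A class $c$ lies in one block, whose threshold we denote by $\tau_c$. We call it *small* if $s(c)\le2\tau_c$.

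**Lemma 3.4.** There is a fixed set $Z$ with $\kappa(Z)=o(1)$ such that $Q(Z):=\sum_c s(c)x(c)\ge1/3$, where $c$ ranges over the small classes of $N/Z$.

*Proof.* Let $Z_t$ contain each low element independently with probability $tx_e$. By (3),

$$t\ge\mathbf E\,\kappa(Z_t)\ge t\sum_ex_e\tau_e\Pr[e\notin\operatorname{span}Z_t]\ge t(1-t)-o(1).\tag{4}$$

An order-unaware algorithm can generate $Z_t$ by subsampling the active low elements, and act greedily on $Z_t\cup R$. By (2) and Lemma 3.2(3), $\mathbf E\,s(\operatorname{span}(Z_t\cup R))\ge t(1-t)-o(1)$.

Fix a small $t_0>0$. By Markov's inequality, there is a realization $R_0$ of $R$ with $\kappa(R_0)=o(1)$ such that $h(t)=\mathbf E\,s(\operatorname{span}(Z_t\cup R_0))$ satisfies $h(t_0)\ge t_0(1-t_0)-o(1)$. Also $h(t)\le t+o(1)$ for all $t$. So we can fix $t\in[8t_0,16t_0]$ with $h'(t)\le2+o(1)$.

For high $\ell$, let $f_\ell(Y)$ indicate that $\ell\in\operatorname{span}(Y\cup R_0)$. Put

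$$\varphi_\ell=\mathbf E f_\ell(Z_t),\qquad I_{e\ell}=\mathbf E[f_\ell(Z_t+e)-f_\ell(Z_t-e)].$$

Then $h'(t)=\sum_{e,\ell}s_\ell x_eI_{e\ell}$. Let $Z_t'$ be an independent copy of $Z_t$. The union $Z_t\cup Z'_t$ stochastically dominates $Z_{2t-t^2}$. So $s\le\kappa$, submodularity and (4) give

$$\sum_\ell s_\ell\varphi_\ell^2\le2\,\mathbf E\,\kappa(Z_t\cup R_0)-\mathbf E\,\kappa(Z_t\cup Z_t')\le5t^2+o(1).\tag{5}$$

*Step 1: finding influential elements.* We use the orthogonal decomposition on a product space [O14, Chapter 8]. The weights $W_i\ge0$ of $f_\ell$ at levels $i=0,1,\dots$ sum to $\varphi_\ell$, with

$$W_0=\varphi_\ell^2,\qquad W_1=\sum_etx_e(1-tx_e)I_{e\ell}^2 .$$

If $\tilde Z$ keeps each coordinate of $Z_t$ with probability $\rho$ and resamples it otherwise, then $\mathbf E[f_\ell(Z_t)f_\ell(\tilde Z)]=\sum_i\rho^iW_i$.

Take $\rho=t_0/t\le1/8$. The kept elements of $Z_t$ lie in both sets and are distributed as $Z_{t_0}$. Hence $\mathbf Ef_\ell(Z_{t_0})\le\varphi_\ell^2+\rho W_1+\rho^2\varphi_\ell$. Summing with weights $s_\ell$ and dividing by $t_0$ yields

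$$\sum_{e,\ell}s_\ell x_eI_{e\ell}^2\ge1-\rho-O(t_0)-o(1)\ge3/4 .$$

Let $K_\ell=\{e:I_{e\ell}\ge1/8\}$. The terms with $e\notin K_\ell$ contribute at most $h'(t)/8$. Therefore

$$\sum_\ell s_\ell\sum_{e\in K_\ell}x_eI_{e\ell}\ge1/2-o(1).\tag{6}$$

Moreover, $W_1\le\varphi_\ell$ implies $x(K_\ell)\le128\varphi_\ell/t$. By (5), $\sum_\ell s_\ell\,x(K_\ell)^2=O(1)$.

*Step 2: discarding large classes.* Let $Z=Z_t\cup R_0$. The elements $e$ and $\ell$ share a class of $N/Z$ with probability at least $(1-t)I_{e\ell}$. Let $L$ be the union of the classes that are not small. Then $s(L)\le\kappa(L)\le\kappa(Z)+s(L)/2$, so $\mathbf E\,s(L)\le2t+o(1)$. By Cauchy–Schwarz,

$$\sum_\ell s_\ell\Pr[\ell\in L]\,x(K_\ell)=O(\sqrt t).$$

With (6), this gives $\mathbf E\,Q(Z)\ge1/2-O(\sqrt t)-o(1)\ge0.4$.

We always have $Q\le2$ by (3). So Markov's inequality provides a realization with $Q(Z)\ge1/3$ and $\kappa(Z)\le400t$. Finally, let $t_0\to0$ slowly. ∎

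Fix this $Z$, and let $c(e)$ be the class of a non-loop $e$ of $N/Z$.

### 3.4 Waiting for the High Elements

Scan the elements of $B_0$ that lie in small classes in order of arrival, and keep those that preserve independence in $N/Z$. Call the result $B$, and let $b_e=\Pr[e\in B]\le x_e$. The scan discards total threshold at most $\kappa(Z)$, so

$$\mathbf E\sum_{e\in B}s(c(e))\ge1/3-o(1).\tag{7}$$

Let $\operatorname{past}(e)$ be the total surplus of the elements of $c(e)$ that arrive before $e$. A low element is *ripe* if $\operatorname{past}(e)\ge\tau_e/100$.

**An order-unaware algorithm.** Accept every active element that is high or ripe and preserves independence in $N/Z$.

Since this algorithm cannot beat $1+o(1)$, the optimum must often take two elements from one class.

**Lemma 3.5.** A run of the optimum determines a random family $\mathcal P$ of disjoint pairs $(e,\ell)$ of selected elements, with $e$ low and $\ell$ high in the same small class. Its marginals $y_{e\ell}$ satisfy

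$$y_{e\ell}\le b_ep_\ell,\qquad\sum_\ell y_{e\ell}\le b_e,\qquad\sum_{e,\ell}y_{e\ell}v_\ell\Pr_{\pi\sim\mathcal D}[e\text{ arrives before }\ell]\ge0.3 .$$

*Proof.* Let $A$ be the output of the algorithm and $S$ its low elements. If $e\in S$, then the earlier elements of $c(e)$ were not spanned by $Z\cup A$ on arrival, but they are spanned at the end. Since $s(\operatorname{span}(Z\cup A))\le\kappa(Z)+\tau(A)$, inequality (2) gives

$$\mathsf{ALG}\ge1+\mathbf E\,\tau(S)/100-o(1).$$

Thus $\mathbf E\,\tau(S)=o(1)$. The active ripe elements are spanned by $Z\cup S\cup R$, so the expected value of $\kappa$ on them is $o(1)$. Consequently, every random $N$-independent set $B'$ of active low elements from small classes satisfies

$$\mathbf E\sum_{e\in B'}\operatorname{past}(e)\le0.01+o(1).\tag{8}$$

For $e\in B$, let $\ell$ be the first active high element of $c(e)$ after $e$. Put $(e,\ell)$ in $\mathcal P$ if $\ell$ exists and belongs to $O$. Membership of $e$ in $B$ does not depend on later activations, which gives $y_{e\ell}\le b_ep_\ell$. The second bound is immediate.

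The activation probabilities of the high elements of a small class sum to $o(1)$. By (1), the active high elements outside $O$ have expected total value $o(1)$. So (7), and (8) with $B'=B$, give $\sum y_{e\ell}v_\ell\ge1/3-0.01-o(1)$.

Now apply (8) to the set $B$ produced by an independent order on the same activations. This gives $\sum_eb_e\,\mathbf E\operatorname{past}(e)\le0.01+o(1)$. As $y_{e\ell}v_\ell\le(1+o(1))b_es_\ell$, the reversed pairs account for at most $0.01+o(1)$. ∎

### 3.5 Taking Two Elements from a Class

We finish by showing that the pairs can be exploited without knowing the order. Let $X$ be a set of elements with weights $w$. Write $X^z$ for its elements of weight at least $z$, and put $F^z=\{e:\tau_e\ge z\}$. Define

$$G(X,A)=\int_0^\infty r(X^z\cup F^z\mid A)\,dz,\qquad D(e;X,A)=\sup\{z:e\in\operatorname{span}_M(A\cup X^z\cup F^z)\}.$$

Thus $G(X,A)$ is the maximum weight of an independent set of $M/A$, chosen from $X$ together with a copy of $E$ weighted by $\tau$. Put

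$$\Theta(A)=G(\emptyset,A),\qquad\sigma(X,A)=G(X,A)-\Theta(A)\ge0 .$$

The following facts are immediate from these descriptions.

* **(a)** $D$ is monotone in $X$ and $A$. It is finite exactly when $e\notin\operatorname{span}_M A$, in which case adding $e$ to $A$ lowers $G$ by $D$.
* **(b)** Adding $e$ to $X$ with weight $u$ raises $G$ by $(u-D)^+$.
* **(c)** $\sigma(X,A)$ is the maximum of $w(V)-\Theta(A)+\Theta(A\cup V)$ over sets $V\subseteq X$ independent in $M/A$.
* **(d)** Let $V$ be independent in $M/A$. Add its elements to $A$ one at a time. Their values of $D$ sum to $G(X,A)-G(X,A\cup V)\le\sigma(X,A)+\Theta(A)-\Theta(A\cup V)$.

Define $N_A$ and $\kappa_A$ like $N$ and $\kappa$, with $A\cup F_{j-1}$ in place of $F_{j-1}$. Then $\kappa_A(E)=\Theta(A)$. By submodularity, $\kappa-\kappa_A$ is monotone, so

$$\kappa(X)\le\kappa_A(X)+1-\Theta(A)\quad\text{for all }X.\tag{9}$$

Call $e$ *free* if it is not a loop of $N_A/Z$. Put $\theta(e)=D(e;\emptyset,A)$. A free element has $\theta(e)=\tau_e$.

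**An order-unaware algorithm.** Fix a small constant $q>0$, and put $a=q^{5/4}$ and $u_\ell=v_\ell/2$. The algorithm takes expectations over two random weighted sets.

* The set $P$ consists of the elements of a fresh copy of $\mathcal P$. Both members of $(e,\ell)$ have weight $u_\ell$.
* The set $H$ is initially empty. Each low $e$ has an independent random partner, equal to $\ell$ with probability $y_{e\ell}/b_e$ (it may have none). When $e$ is accepted and its partner $\ell$ has not yet arrived, $\ell$ joins $H$ permanently, with weight $u_\ell$.

Neither set is actually sampled. Given the accepted set $A$, let $\sigma_P=\mathbf E_P\,\sigma(P,A)$ and $\sigma_H=\mathbf E_H\,\sigma(H,A)$. Define a potential and a price by

$$\Psi=a\sigma_P+\tfrac12\sigma_H,\qquad d(e)=a\,\mathbf E_PD(e;P,A)+\tfrac12\mathbf E_HD(e;H,A)+(\tfrac12-a)\theta(e).$$

An active element $e$ is accepted in exactly the following cases.

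1. It is high and free, and $d(e)\le(1+\sqrt C)\tau_e$.
2. It is low and free, $d(e)\le(1+\sqrt q)\tau_e$, and a coin of bias $qb_e/p_e$ lands heads.
3. It is high and not free, and $d(e)\le u_e$.

Accepted elements have finite price, so $A$ stays independent in $M$. Prices only increase, and an element that stops being free never becomes free again. Adding $e$ to $A$ lowers $\Psi$ by $d(e)-\theta(e)$, and it raises neither $\sigma_P$ nor $\sigma_H$.

Below, $A$, $H$, $\sigma_H$, $\Psi$ and $d$ refer to the final state unless we say otherwise. We have $\sigma_P\le\mathbf E\,w(P)\le2$ and $\mathbf E\,\sigma_H\le\mathbf E\,w(H)\le q$, so $\mathbf E\,\Psi=O(q)$. By (a) and (d), every $V$ independent in $M/A$ satisfies

$$\sum_{e\in V}d(e)\le\Theta(A)-\Theta(A\cup V)+\Psi.\tag{10}$$

**Claim 3.6.** For $\eta>0$, let $L_\eta$ be the set of elements that end up not free or with $d(e)>(1+\eta)\tau_e$. Then $\kappa(L_\eta)\le1-\Theta(A)+\kappa(Z)+\Psi/\eta$.

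*Proof.* Let $V$ be a basis of $L_\eta$ in $N_A/Z$. Adding its elements to $A$ in order of increasing block index shows that $\Theta(A)-\Theta(A\cup V)=\tau(V)$. By (10), $\eta\,\tau(V)\le\Psi$. Now use (9) and $\kappa_A(L_\eta)\le\kappa(Z)+\tau(V)$. ∎

*Proof of Theorem 3.1.* Let $Y$ be the expected total of $u_\ell$ over the elements accepted by rule 3. We show that $Y=o(1)$ and that $Y=\Omega(q)$.

*Step 1: $Y=o(1)$.* Split each accepted value into $\theta(e)$, evaluated on arrival, and the remainder. The first parts sum to $1-\Theta(A)$. The expected remainders are at least

* $s(E)-\mathbf E\,s(L_{\sqrt C})$ for rule 1, since a high element outside $L_{\sqrt C}$ met the conditions of rule 1 on arrival;
* $-\gamma$ for rule 2;
* $Y$ for rule 3, since there $\theta(e)\le d(e)\le v_e/2$.

By Claim 3.6 and $s\le\kappa$, we get $\mathsf{ALG}\ge1+Y-o(1)$. Hence $Y=o(1)$.

Rule 2 accepts expected total threshold at most $q$, and rule 1 at most $1/(C-1)$. It follows that

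$$\mathbf E[1-\Theta(A)]\le q+o(1),\qquad \Pi:=\mathbf E\sum_{e\in A}(d(e)-\theta(e))\le q^{3/2}+o(1),\tag{11}$$

where the summands of $\Pi$ are evaluated on arrival. In particular, Claim 3.6 gives $\mathbf E\,\kappa(L_{\sqrt q})=O(\sqrt q)+o(1)$.

*Step 2: most pairs remain available.* Let $O'\supseteq P$ be the output of the run of the optimum that defines $P$. As $O'$ is independent, $\Theta(P)\ge\tau(O')-\tau(P)$. Here $\mathbf E\,\tau(O')=1-o(1)$ and $\mathbf E\,\tau(P)\le2\,\mathbf E\,\tau(R)=o(1)$. By (c), the initial value of $\sigma_P$ is at least $\mathbf E\,w(P)-o(1)$.

During the run, $\sigma_P$ drops by at most $\Pi/a$ in expectation. So by (c) and (11), we can choose $V\subseteq P$, independent in $M/A$, with

$$\mathbf E\big[w(P\setminus V)+\Theta(A)-\Theta(A\cup V)\big]\le q^{1/4}+o(1).\tag{12}$$

*Step 3: $\sigma_H$ becomes large.* Let $I$ be the expected total increase of $\sigma_H$ due to partners joining $H$. Let $A_e$ and $H_e$ be the sets just before $e$ arrives. By (b),

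$$I=q\,\mathbf E\sum_{(e,\ell)}\big(u_\ell-D(\ell;H_e,A_e+e)\big)^+ .$$

The sum is over the pairs of the fresh copy of $\mathcal P$ such that $e$ arrives before $\ell$, and $e$ is free with $d(e)\le(1+\sqrt q)\tau_e$ on arrival.

To bound $I$ from below, keep only the pairs contained in $V$ with $e$ before $\ell$ and $e\notin L_{\sqrt q}$.

* By Lemma 3.5, the pairs with $e$ before $\ell$ have expected $u$-weight at least $0.15$.
* The pairs not contained in $V$ have $u$-weight at most $w(P\setminus V)$.
* Since the classes are small, $\sum_\ell y_{e\ell}u_\ell\le(1+o(1))b_e\tau_e$. By (3), the pairs with $e\in L_{\sqrt q}$ thus have expected $u$-weight $O(\sqrt q)+o(1)$.
* By (a) and (d), adding each $e$ before its $\ell$, the terms $D(\ell;H_e,A_e+e)$ of the kept pairs sum to at most $\sigma(H,A)+\Theta(A)-\Theta(A\cup V)$.

Using (12) and $\mathbf E\,\sigma_H\le q$, we obtain $I\ge q(0.15-O(q^{1/4}))-o(1)$. Acceptances lower $\sigma_H$ by at most $2\Pi$ in expectation. Hence

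$$\mathbf E\,\sigma_H\ge q\big(0.15-O(q^{1/4})\big)-o(1).$$

*Step 4: $Y$ is large.* The algorithm accepts at most one low element from each class, after which no element of that class is free. Given the run, $\ell$ therefore lies in $H$ with probability at most $p_\ell$, and only if it was not free on arrival. The state when $\ell$ arrives is independent of its activation, and prices only increase. Thus

$$Y\ge\mathbf E\sum_{\ell\in H}(u_\ell-d(\ell))^+ .$$

Restrict this sum to a subset of $H$ attaining the maximum in (c), and apply (10). This gives

$$Y\ge\mathbf E[\sigma_H-\Psi]\ge\tfrac12\mathbf E\,\sigma_H-2a\ge q\big(0.075-O(q^{1/4})\big)-o(1).$$

For a small enough constant $q$, this contradicts Step 1. ∎

## 4 XOS Combinatorial Auctions

**Theorem 4.1.** Every XOS instance has an order-unaware algorithm with $\Gamma\ge1/2+10^{-6}$.

A *bid vector* for a valuation $v$ is a nonnegative vector $b$ on the items with $b(S)\le v(S)$ for all $S$. Our algorithms assign each buyer a random bid vector, and each item accepts at most one bid. The welfare is at least the sum of the accepted bids, so we can analyze items separately.

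Suppose the optimum gives a bundle to the $t$-th buyer. Let $w_t$ be an additive function of her valuation that attains the value of this bundle, restricted to the bundle. It is a bid vector. For an item $j$, let $T$ be the time at which the optimum allocates it, and let $W=w_{T,j}$. If it is never allocated, put $T=\infty$ and $W=0$. Then $\mathsf{OPT}$ is the sum of $\mathbf EW$ over the items.

Discard items with $\mathbf EW=0$. For each other item $j$, let $p_j$ solve $\mathbf E(W-p_j)^+=p_j$. Until the final step, we fix one item and measure values in units of $p_j$. Define

$$P(z)=\Pr[W>z],\qquad d=\mathbf E(1-W)^+,\qquad J=\int_1^\infty P(z)^2dz,\qquad\varepsilon=10(J+d).$$

Then $\int_1^\infty P(z)\,dz=1$ and $\mathbf EW=2-d$. Also define

$$h=\min\{z\ge1:P(z)\le0.1\},\qquad\theta=\max\{z\le1:\Pr[W\ge z]\ge0.9\},\qquad m=\mathbf E(W-h)^+ .$$

We have $0\le1-m\le10J$ and $0\le1-\theta\le10d$, so $(1-m)+(1-\theta)\le\varepsilon$.

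We use two filtrations. Both $\mathcal F_t$ and $\mathcal G_t$ contain the first $t-1$ valuations. In addition, $\mathcal F_t$ contains the identities of the first $t$ buyers, while $\mathcal G_t$ contains all of $\pi$. For $\mathcal H\in\{\mathcal F,\mathcal G\}$, let

$$a_t^{\mathcal H}=\mathbf E[(W-h)^+\mathbb 1(T=t)\mid\mathcal H_t],\qquad A^{\mathcal H}=\sum_ta^{\mathcal H}_t .$$

Since $\mathbf EA^{\mathcal H}=m$, we can put $\Delta^{\mathcal H}=\mathbf E(A^{\mathcal H}-m)^+=\mathbf E(m-A^{\mathcal H})^+\le1$.

We need a discrete form of a classical comparison for compensators.

**Lemma 4.2.** Let $T'$ be any random variable with values in $\{1,\dots,n,\infty\}$, let $(\mathcal H_t)$ be any filtration, and put $x=\sum_{t\le n}\Pr[T'=t\mid\mathcal H_t]$. For every $K\ge0$,

$$\mathbf E(x-K)^+\le e^{-K}\Pr[T'<\infty],\qquad\mathbf E[1-e^{-x}]\ge\tfrac12\Pr[T'<\infty].$$

*Proof.* Let $f(y)$ be $(y-K)^+$ or $e^{-y}-1$. Put $g(y)=\mathbf Ef(y+\xi)-f(y)$, where $\xi$ is exponential with mean $1$. Integration by parts gives $g(y)=\mathbf Ef'(y+\xi)$, so $g'=g-f'\ge0$ almost everywhere. For $0\le c\le z\le1$, the function $c\mapsto f(y+c)+(z-c)g(y+c)$ has derivative $-(1-z+c)g'(y+c)\le0$.

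Let $x_t=\sum_{i<t}\Pr[T'=i\mid\mathcal H_i]$ and $z_t=\Pr[t\le T'<\infty\mid\mathcal H_t]$, with $z_{n+1}=0$. Taking $c=\Pr[T'=t\mid\mathcal H_t]$ shows that $f(x_t)+z_tg(x_t)$ is a supermartingale. Hence $\mathbf Ef(x)\le g(0)\Pr[T'<\infty]$, where $g(0)$ is $e^{-K}$ or $-1/2$. ∎

### 4.1 Static Algorithms

**An order-unaware algorithm.** Each buyer draws *mean bids*: a sample of her vector in the optimum, conditioned only on her own valuation. These bids are independent across buyers. Let $x_i$ be the probability that buyer $i$ bids more than $1$ on the item. The item accepts such a bid with probability $(1-e^{-x_i})/x_i$.

**Lemma 4.3.** The item earns at least $1+J/6$.

*Proof.* Lay out intervals of lengths $x_i$ in order of arrival. They cover $[0,X]$, where $X=P(1)\le1$. A buyer wins the item with probability $\int e^{-u}du$, taken over her interval. For $u$ in that interval and $z\ge1$, let $\beta_z(u)\in[0,1]$ be the probability that her bid exceeds $z$, given that it exceeds $1$. Then $\int_0^X\beta_z(u)\,du=P(z)$. The item earns

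$$1-e^{-X}+\int_1^\infty\!\!\int_0^Xe^{-u}\beta_z(u)\,du\,dz=1+\int_1^\infty\!\!\int_0^X(e^{-u}-e^{-X})\beta_z(u)\,du\,dz .$$

Now $e^{-u}-e^{-X}\ge(X-u)/e$ and $\int_0^X(X-u)\beta_z(u)\,du\ge P(z)^2/2$. So the item earns at least $1+J/(2e)$. ∎

**An algorithm with a ghost.** Fix $\mathcal H\in\{\mathcal F,\mathcal G\}$, and sample an independent ghost order and ghost valuations. Each buyer independently uses mean bids with probability $1-\alpha$, where $\alpha=1/20$. Otherwise, let $t$ be her position in the ghost order. She draws from the law of $w_t$, conditioned on the ghost's value of $\mathcal H_t$ and on the $t$-th valuation being her real one. This is a bid vector for her real valuation.

Given the ghost, bids are independent. The expected number of bids above $z$ on the item is

$$\mu(z)=(1-\alpha)P(z)+\alpha x(z),\qquad x(z)=\sum_t\Pr[T=t,W>z\mid\mathcal H_t],$$

where $x(z)$ is evaluated at the ghost. Let $S(z)=\int_z^\infty\mu(y)\,dy$, and let $\tau$ solve $S(\tau)=\tau$. The item uses threshold $\tau$ if $\tau>1$, and threshold $\theta$ otherwise. It accepts the first bid that meets its threshold.

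**Lemma 4.4.** The item earns at least $1+0.012\Delta^{\mathcal H}-2\varepsilon-2\cdot10^{-5}$.

*Proof.* We may assume $\varepsilon<1$, so $\theta>0$. Write $A=A^{\mathcal H}$, evaluated at the ghost, and note that $S(h)=m+\alpha(A-m)$.

Given the ghost, a threshold $z$ earns at least $z\Pr[\text{sold}]+S(z)\Pr[\text{unsold}]$ in every order. For $z=\tau$, this equals $\tau$. For $z=\theta$, we have $S(\theta)\ge S(h)$ and $\Pr[\text{unsold}]\le e^{-0.9(1-\alpha)}=e^{-0.855}$. In both cases the item earns at least

$$1-\varepsilon+(\tau-1)^+-\alpha e^{-0.855}(m-A)^+.\tag{13}$$

Next, $S(h)\le\tau+\int_h^{\max(h,\tau)}\mu(z)\,dz$. For $z\ge h$ we have $\mu(z)\le0.1+8\alpha+\alpha(x(z)-8)^+$. Therefore

$$\alpha(A-m)^+\le\varepsilon+\tfrac32(\tau-1)^++\alpha\int_h^\infty(x(z)-8)^+dz .$$

By Lemma 4.2, $\mathbf E(x(z)-8)^+\le e^{-8}P(z)$. Thus $\mathbf E(\tau-1)^+\ge\frac23(\alpha\Delta^{\mathcal H}-\varepsilon-\alpha e^{-8})$. Substitute this into (13), and use $(\frac23-e^{-0.855})/20>0.012$. ∎

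### 4.2 An Adaptive Algorithm

**An order-unaware algorithm.** The $t$-th buyer draws her bid vector from the law of $w_t$, conditioned on the real value of $\mathcal F_t$ and on her valuation. Let $\sigma$ be the first time $t$ with $\sum_{i\le t}a_i^{\mathcal F}\ge m/2$, or $n+1$ if there is none. The item accepts a bid above $h$ at any time. From time $\sigma$ on, it accepts any bid of at least $\theta$.

**Lemma 4.5.** The item earns at least $1.05-\Delta^{\mathcal F}-\Delta^{\mathcal G}/4-2\varepsilon$.

*Proof.* Again assume $\varepsilon<1$. Let $\rho$ be the time of sale, or $n$ if there is none. Split the accepted bid $b$ into $\min(b,h)$ and $(b-h)^+$. The second part has expectation $\mathbf E\sum_{t\le\rho}a_t^{\mathcal F}$. There are three cases.

* If there is no sale, this sum equals $A^{\mathcal F}$.
* If the sale occurs before $\sigma$, the first part equals $h\ge m$.
* If the sale is *late*, meaning at time $\sigma$ or later, the sum is at least $m/2$ and the first part is at least $\theta$.

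So the item earns at least

$$\mathbf E\min(A^{\mathcal F},m)+(\theta-\tfrac12)\Pr[\text{late sale}]\ge1-\varepsilon-\Delta^{\mathcal F}+\tfrac12\Pr[\text{late sale}].\tag{14}$$

Since the optimum is online, the event $T<t$ is $\mathcal G_t$-measurable. Hence $a_t^{\mathcal G}=0$ for $t>T$. The event $t<\sigma$ is measurable in $\mathcal F_t\subseteq\mathcal G_t$. Therefore

$$\mathbf E[A^{\mathcal G}\,\mathbb 1(T<\sigma)]\le\mathbf E\sum_{t<\sigma}a_t^{\mathcal G}=\mathbf E\sum_{t<\sigma}a_t^{\mathcal F}\le m/2 .$$

It follows that $m\Pr[T<\sigma]\le m/2+\Delta^{\mathcal G}$, and so $\Pr[T<\sigma]\le1/2+\Delta^{\mathcal G}+\varepsilon$.

Let $T'=T$ if $T\ge\sigma$ and $W\ge\theta$, and let $T'=\infty$ otherwise. Then $\Pr[T'<\infty]\ge0.4-\Delta^{\mathcal G}-\varepsilon$. Let $\mathcal F_t^+$ be $\mathcal F_t$ together with the $t$-th valuation. Given the order and all valuations, the bids are independent. The probability that $t\ge\sigma$ and the $t$-th bid is at least $\theta$ equals $\Pr[T'=t\mid\mathcal F_t^+]$.

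By Lemma 4.2, such a bid occurs with probability at least $\Pr[T'<\infty]/2$. It leads to a late sale unless some bid exceeds $h$, which has probability at most $P(h)\le0.1$. So

$$\Pr[\text{late sale}]\ge0.1-(\Delta^{\mathcal G}+\varepsilon)/2 .$$

Substituting into (14) proves the lemma. ∎

*Proof of Theorem 4.1.* Scale values so that $\sum_jp_j=1$, and let bars denote averages over items with weights $p_j$. Then $\mathsf{OPT}=2-\bar d$. Suppose that each of our four algorithms earns less than $(1/2+10^{-6})\mathsf{OPT}\le1+2\cdot10^{-6}-\bar d/2$.

Lemma 4.3 gives $\bar J/6+\bar d/2<2\cdot10^{-6}$, so $\bar\varepsilon<1.2\cdot10^{-4}$. Lemma 4.4 then gives $\bar\Delta^{\mathcal F},\bar\Delta^{\mathcal G}<0.022$. By Lemma 4.5, the adaptive algorithm earns more than $1.02$, a contradiction. This holds for every $\mathcal D$, so Lemma 2.2 completes the proof. ∎

## 5 Open Problems

1. What are the optimal ratios? Is either setting strictly harder than selecting a single item?
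2. Can a polynomial-time order-unaware algorithm beat $1/2$ for matroids? Our algorithms use the distribution of the order-aware optimum.
3. Can deterministic algorithms beat $1/2$ in these settings?
4. Does the same phenomenon hold for matching with vertex arrivals in general graphs?
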